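\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\fgft}{\textnormal{\textsc{fgft}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Fair Online Bilateral Trade Without Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform repeatedly posts a price to a seller and a buyer, observes who accepts, and is rewarded by a fair aggregate of their utilities. For independent valuations, the minimax regret was known to be $T^{2/3}$ up to logarithmic factors when the aggregate is the minimum or, more generally, a H\"older mean. We prove that it is $\Theta(T^{2/3})$. This holds for arbitrary valuation distributions and for every monotone concave objective that vanishes, at a mild rate, as either utility goes to zero. The constants are uniform over the Rawls-to-Nash family, and the result covers asymmetric objectives such as weighted Nash bargaining. We also remove the logarithms for H\"older means of positive order under bounded densities. For the minimum of the utilities, we obtain regret at most $11T^{2/3}$ even if one side of the market is adversarial. Finally, we show that a condition on the vanishing rate is necessary, and that for the Nash objective a logarithm is unavoidable in pure exploration, although it is absent from the regret.
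\end{abstract}

\section{Introduction}
Online bilateral trade is played between a platform and a stream of traders. Round $t$ brings a seller and a buyer who value a good at $S_t$ and $B_t$. Without seeing these values, the platform names a price $P_t$, and it is then told which of the two would accept it. If both do, they trade, with utilities $P_t-S_t$ and $B_t-P_t$.

Bachoc, Cesa-Bianchi, Cesari, and Colomboni \cite{fair} proposed to score a price by the smaller of the two utilities, the \emph{fair gain from trade} ($\fgft$). Their main result concerns i.i.d.\ rounds with $S_t$ independent of $B_t$. It places the minimax regret between $\Omega(T^{2/3})$ and $O(T^{2/3}\sqrt{\ln T})$, and they left the gap open. They also showed that the regret is linear without independence. Bachoc, Colomboni, and Kaufmann \cite{quest} extended the $\tilde\Theta(T^{2/3})$ rate to the H\"older means $M_\lambda(x,y)=((x^\lambda+y^\lambda)/2)^{1/\lambda}$ with $\lambda\in[-\infty,0]$, which run from the Rawlsian $\min\{x,y\}$ to the Nash objective $\sqrt{xy}$. For $\lambda\in(0,1)$, Bachoc, Cesari, and Colomboni \cite{efficiency} proved that the regret is linear in general. Under bounded densities, they obtained $O(T^{2/3}\ln^{1/3}T)$ for $\lambda<1/2$ and $O(T^{2/3}\ln T)$ for $\lambda\ge1/2$.

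We close all of these gaps. Our main result is an $O(T^{2/3})$ regret bound for every monotone concave objective that vanishes when either utility does, under a weak condition on its modulus of continuity (Theorem~\ref{t:upper}). Neither symmetry nor homogeneity is required, any H\"older exponent is allowed, and the two valuation distributions are arbitrary. A matching lower bound holds for each objective in the class (Theorem~\ref{t:lower}).

The proof has two ingredients. The \emph{Window Lemma} (Lemma~\ref{l:window}) writes the expected reward as a mixture of averages of one trader's distribution function over intervals ending at the price. If we fit monotone functions to the feedback, the error at all prices is then controlled by one maximal inequality per dyadic interval. The \emph{Curvature Lemma} (Lemma~\ref{l:curv}) shows that the short intervals are cheap to explore: although there may be many near-optimal prices, the total cost of exploring around all of them is summable over the scales.

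For $\fgft$ we also weaken the stochastic assumption, obtaining regret at most $11T^{2/3}$ when only one side of the market is i.i.d.\ (Theorem~\ref{t:half}). We then prove an $O(T^{2/3})$ bound for positive orders under bounded densities (Theorem~\ref{t:positive}), which settles the dependence on $T$ for every $\lambda\in[-\infty,1]$. Two negative results complete the paper. Some continuous concave objectives have regret polynomially larger than $T^{2/3}$, and we find the exact exponent on a logarithmic scale of moduli (Theorem~\ref{t:rough}). Moreover, identifying an $\e$-optimal price for the Nash objective takes $\Omega(\e^{-2}\ln(1/\e))$ rounds (Theorem~\ref{t:nash}), so a sharper estimator in the explore-then-commit analysis of \cite{quest} could not give our result.

Several of our tools are borrowed. Optimistic refinement of a dyadic partition comes from Lipschitz bandits and global optimization \cite{ksu,munos}. The closest algorithm is the zooming procedure of \cite{efficiency}, which also samples more densely near good prices in order to handle a singular kernel, but relies on bounded densities. Fitting a monotone function to threshold observations is classical in the statistics of interval censoring \cite{gw}. Theorem~\ref{t:half} uses algorithmic chaining \cite{gg,cggg}, which was applied to profit maximization in bilateral trade in \cite{smooth}. Theorem~\ref{t:lower} follows the revealing-action scheme of \cite{fair,quest}, where it was proved for the nonpositive H\"older means. The lower bound in Theorem~\ref{t:rough} adapts the needle-in-a-haystack instance of \cite{mor}.

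\textbf{Formal problem definition.}
In each round $t=1,\dots,T$, the platform posts $P_t\in[0,1]$ and observes only
\[
V_t\coloneqq\I\{S_t\le P_t\}\qquad\text{and}\qquad W_t\coloneqq\I\{P_t\le B_t\},
\]
where $S_t,B_t\in[0,1]$. A \emph{fair objective} is a continuous concave function $\phi\colon[0,1]^2\to[0,1]$, nondecreasing in each argument, with $\phi(x,0)=\phi(0,y)=0$ and normalized by $\phi(1,1)=1$. The reward is $r(p,s,b)\coloneqq\phi(p-s,b-p)$ if $s\le p\le b$, and zero otherwise. The regret is
\[
R_T\coloneqq\max_{p\in[0,1]}\E\Bigl[\sum_{t=1}^T r(p,S_t,B_t)\Bigr]-\E\Bigl[\sum_{t=1}^T r(P_t,S_t,B_t)\Bigr].
\]
We measure the regularity of $\phi$ by
\[
\omega(u)\coloneqq\max\{\phi(u,1),\phi(1,u)\},\qquad \omega_j\coloneqq\omega(2^{-j}),\qquad
\Lambda(\phi)\coloneqq\sum_{j\ge0}\frac{\omega_j}{(j+1)^{1/3}}.
\]
The choice $\phi=\min$ gives $r=\fgft$. A weighted mean $(\theta x^\lambda+(1-\theta)y^\lambda)^{1/\lambda}$ with $\theta\in(0,1)$ and $\lambda\in[-\infty,0]$, defined by continuity in the limiting cases, is a fair objective bounded by $x^\theta y^{1-\theta}$. It therefore has $\omega(u)\le u^{\min\{\theta,1-\theta\}}$ and $\Lambda<\infty$. In particular, $\Lambda(M_\lambda)\le2+\sqrt2$ for all $\lambda\in[-\infty,0]$.

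Except in Section~\ref{s:half}, the pairs $(S_t,B_t)$ are i.i.d.\ copies of a pair $(S,B)$ of independent random variables. We write $F(x)\coloneqq\Pb[S\le x]$, $G(x)\coloneqq\Pb[x\le B]$, and
\[
g(p)=g_{F,G}(p)\coloneqq\E[r(p,S,B)],\qquad \Delta(p)\coloneqq\max g-g(p),
\]
so that $R_T=\E\sum_t\Delta(P_t)$. These functions are defined on all of $\R$. For convenience, our algorithms may post prices outside $[0,1]$. Such a price earns nothing and its feedback is known in advance, so it can be simulated by posting $0$.

We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality in Massart's form \cite{massart}: the empirical distribution function of $n$ i.i.d.\ real variables is at uniform distance more than $u$ from the true one with probability at most $2e^{-2nu^2}$.

\section{The stochastic case}
\label{s:stoch}
We start from a representation of the expected reward. It takes the place of the Convolution Lemma of \cite{fair} and of the two-dimensional kernel identity of \cite{quest}, and it rests on the classical fact that a nonincreasing density is a mixture of uniform ones. Let $\av{H}{E}$ denote the mean value of a function $H$ on an interval $E$.

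\begin{lemma}[The Window Lemma]
\label{l:window}
Fix $p\in[0,1]$ and the buyer's law $G$. There is a measure $\pi$ on $(0,1]$, with $\pi((0,u])\le\omega(u)$ for all $u\in(0,1]$, such that for every seller's law $F$,
\[
g_{F,G}(p)=\int\av{F}{[p-w,p]}\,\pi(\mathrm{d}w).
\]
The same holds with the traders exchanged and the windows $[p,p+w]$.
\end{lemma}
\begin{proof}
The function $f(x)\coloneqq\E[\phi(x,(B-p)_+)]$ is continuous, concave and nondecreasing, with $f(0)=0$ and $f\le\omega$. Its right derivative at $u\in(0,1)$ equals $\nu((u,1])$ for some measure $\nu$ on $(0,1]$. Hence $f(x)=\int\min\{x,w\}\,\nu(\mathrm{d}w)$. Set $\pi(\mathrm{d}w)\coloneqq w\,\nu(\mathrm{d}w)$, so that $\pi((0,u])\le f(u)$. By independence $g_{F,G}(p)=\E[f((p-S)_+)]$, and the formula follows from $\E\min\{(p-S)_+,w\}=\int_{p-w}^pF$.
\end{proof}

We estimate window averages on dyadic intervals. A \emph{cell} of level $j$ is an interval $I=[a,a+\ell]\subseteq[0,1]$ with $\ell=2^{-j}$ and $a\in\ell\mathbb Z$. Its enlargement and its two outer strips are
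\[
\bar I\coloneqq[a-\ell,a+2\ell],\qquad I^-\coloneqq[a-\ell,a-\ell/2],\qquad I^+\coloneqq[a+3\ell/2,a+2\ell].
\]
Fix integers $n_0\ge n_1\ge\dots\ge1$. With $\sigma_{-1}\coloneqq0$, define
\[
L_j\coloneqq1+\min\{j,\ln T\},\qquad\sigma_j\coloneqq\sqrt{L_j/n_j},\qquad
\eta_j\coloneqq\sum_{i=0}^j\omega_i(\sigma_i-\sigma_{i-1}).
\]
The sequences $\sigma_j$ and $\eta_j$ are nondecreasing, and $\omega_j\sigma_j\le\eta_j\le\sigma_j$.

To \emph{probe} $I$ is to post $n_j$ independent uniform prices from $\bar I$. With sums over the rounds of this probe, define for $x\in\bar I$
\[
\hat F_I(x)\coloneqq\frac1{n_j}\sum_tV_t\,\I\{P_t\le x\},\qquad
\hat G_I(x)\coloneqq\frac1{n_j}\sum_tW_t\,\I\{P_t\le x\}.
\]
If $F'$ and $G'$ are the distribution and survival functions of two laws on $[0,1]$, their discrepancy from the probe is
\[
d_I(F',G')\coloneqq\sup_{x\in\bar I}\max\Bigl\{\Bigl|\hat F_I(x)-\frac1{3\ell}\int_{a-\ell}^xF'\Bigr|,\ \Bigl|\hat G_I(x)-\frac1{3\ell}\int_{a-\ell}^xG'\Bigr|\Bigr\}.
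\]
A \emph{fit} is a pair $(\tilde F,\tilde G)$ minimizing the largest value of $d_I/\sigma_{\mathrm{level}(I)}$ over the cells probed so far. This criterion depends only on the values of the convex function $\int F'$ and the concave function $\int G'$ at finitely many points, so a fit can be found by linear programming. We write $\tilde g\coloneqq g_{\tilde F,\tilde G}$.

A probe of $I$ does not resolve windows much shorter than $I$. The uncertainty on these windows depends on the local mass
\[
m_I\coloneqq\bigl(\av F{I^+}-\av F{I^-}\bigr)+\bigl(\av G{I^-}-\av G{I^+}\bigr).
\]
The two terms are nonnegative, and are at most the probabilities that $S$ and $B$, respectively, lie in the interior of $\bar I$. Thus $\sum_Im_I\le6$ over the cells of any one level. We estimate $m_I$ and define a \emph{bonus} by
\[
\hat m_I\coloneqq\frac6{n_j}\sum_t(V_t-W_t)\bigl(\I\{P_t\in I^+\}-\I\{P_t\in I^-\}\bigr),\qquad
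\rho_I\coloneqq\omega_j\,(\hat m_I-48\sigma_j)_+.
\]
Algorithm~\ref{a:window} repeatedly splits the most promising cell. It needs no commitment phase, because probing a small cell around a good price is already nearly optimal.

\begin{algorithm}
\textbf{Input}: horizon $T$, objective $\phi$, sample sizes $(n_j)_{j\ge0}$\;
\textbf{Initialization}: set $\mathcal C\coloneqq\{[0,1]\}$ and probe $[0,1]$\;
\While{rounds remain}{
Compute a fit $(\tilde F,\tilde G)$\;
Choose $I\in\mathcal C$ and $p\in I$ maximizing $\tilde g(p)+\rho_I$\;
Replace $I$ in $\mathcal C$ by its two halves, and probe both\;
}
\caption{Optimistic Window Pricing}
\label{a:window}
\end{algorithm}

\begin{theorem}
\label{t:upper}
For every fair objective $\phi$, all laws of the independent valuations $S$ and $B$, and every $T$, Algorithm~\ref{a:window} with $n_j\coloneqq\lceil T^{2/3}(j+1)^{-1/3}\rceil$ satisfies
\[
R_T\le2400\,\Lambda(\phi)\,T^{2/3}.
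\]
\end{theorem}

The proof uses three lemmas. The first two apply to any strategy that adaptively probes distinct cells, each after all its dyadic ancestors. Every probe started by time $T$ then has level less than $T$. For the analysis, we let the last probe run to completion. Let $e_I\coloneqq d_I(F,G)$, and let $Z$ be the maximum of $1$ and of the ratios $e_I/\sigma_{\mathrm{level}(I)}$ over all these probes.

\begin{lemma}
\label{l:conc}
For $z\ge1$ we have $\Pb[Z>z]\le4e^{-4(z-1)}$, and hence $\E Z\le2$. Moreover, for each $j<T$, we have $\E\sum_I(e_I-\sigma_j)_+\le1$, where the sum is over the probed cells of level $j$.
\end{lemma}
\begin{proof}
Condition on the history at the start of the $k$-th probe of level $j$, if there is one, and call its cell $I$. The variables equal to $P_t$ when $V_t=1$, and to $3$ otherwise, are i.i.d.\ during the probe. On $\bar I$, their distribution function is $\frac1{3\ell}\int_{a-\ell}^xF$ and their empirical distribution function is $\hat F_I$. The same applies to $G$, so DKW gives $\Pb[e_I>u]\le4e^{-2n_ju^2}$.

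There are at most $\min\{2^j,T\}\le e^{L_j}$ values of $k$. Since $L_j\ge1$ and $\sum_{j<T}e^{-L_j}\le\frac1{e-1}+\frac1e<1$,
\[
\Pb[Z>z]\le4\sum_{j<T}e^{-L_j}e^{-2L_j(z^2-1)}\le4e^{-4(z-1)}.
\]
Similarly, the expected sum is at most $4e^{L_j}\int_0^\infty e^{-2n_j(\sigma_j+u)^2}\dif u\le4e^{-L_j}\sqrt{\pi/8}<1$.
\end{proof}

\begin{lemma}
\label{l:acc}
Let $(\tilde F,\tilde G)$ be a fit computed after a cell $I$ of level $j$ has been probed. For all $p\in I$,
\[
|\tilde g(p)-g(p)|\le48Z\eta_j+\omega_jm_I
\qquad\text{and}\qquad
|\tilde F(p)-F(p)|+|\tilde G(p)-G(p)|\le48Z\sigma_j+m_I.
\]
\end{lemma}
\begin{proof}
The true pair is a candidate in the definition of the fit. Hence $d_{I'}(\tilde F,\tilde G)\le Z\sigma_i$ for each cell $I'$ of level $i$ probed so far. Applying the triangle inequality at both ends of an interval $E\subseteq\bar{I'}$ gives
\begin{equation}
\label{e:int}
\Bigl|\int_E(\tilde F-F)\Bigr|\le12\cdot2^{-i}Z\sigma_i,
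\end{equation}
and likewise for $G$.

If $2^{-i-1}<w\le2^{-i}$ with $i\le j$, take for $I'$ the cell of level $i$ that contains $I$. Then \eqref{e:int} gives $|\av{\tilde F-F}{[p-w,p]}|\le24Z\sigma_i$.

For shorter windows, let $m_I^F\coloneqq\av F{I^+}-\av F{I^-}$. By \eqref{e:int}, the averages of $F$ and $\tilde F$ on either strip differ by at most $24Z\sigma_j$. Both functions are monotone, so between the strips each of them lies between its own two strip averages. Thus $|\tilde F-F|\le24Z\sigma_j+m_I^F$ on $[a-\ell/2,a+3\ell/2]$. Together with its analogue for $G$, this proves the second claim. It also covers the windows with $w\le2^{-j-1}$.

Combining the two cases, for every $w\in(0,1]$,
\[
|\av{\tilde F-F}{[p-w,p]}|\le24Z\sum_{i=0}^j(\sigma_i-\sigma_{i-1})\I\{w\le2^{-i}\}+m_I^F\,\I\{w\le2^{-j}\}.
\]
Integrating against the measure of Lemma~\ref{l:window} yields $|g_{\tilde F,G}(p)-g_{F,G}(p)|\le24Z\eta_j+\omega_jm_I^F$. Since $\tilde F$ is itself a distribution function, we may apply Lemma~\ref{l:window} again with the seller's law fixed at $\tilde F$. This gives $|g_{\tilde F,\tilde G}(p)-g_{\tilde F,G}(p)|\le24Z\eta_j+\omega_j(m_I-m_I^F)$. Add the two bounds.
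\end{proof}

To control the cost of a probe, define for a cell $I$ of length $\ell$
\[
\kappa_I\coloneqq\sup\bigl\{2g(p)-g(p-u)-g(p+u):p\in I,\ 0\le u\le2\ell\bigr\}.
\]
Because $\Delta\ge0$ on $\R$, reflecting about $p$ gives
\begin{equation}
\label{e:reflect}
\Delta(x)\le\Delta(x)+\Delta(2p-x)\le2\Delta(p)+\kappa_I\qquad\text{whenever }p\in I\text{ and }|x-p|\le2\ell.
\end{equation}

\begin{lemma}[The Curvature Lemma]
\label{l:curv}
The sum of $\kappa_I$ over all cells of level $j$ is at most $68\,\omega_j$.
\end{lemma}
\begin{proof}
A supremum of expectations is at most the expected supremum, so it suffices to treat $g=r(\cdot,s,b)$ with $s<b$. This function vanishes outside $(s,b)$ and is concave on $[s,b]$. By concavity, over a distance $u\le b-s$ inside $[s,b]$ it rises by at most $g(s+u)\le\omega(u)$ and falls by at most $g(b-u)\le\omega(u)$. Hence $|g(x)-g(y)|\le\omega_j$ for all real $x,y$ with $|x-y|\le\ell=2^{-j}$, and every $\kappa_I$ is at most $4\omega_j$.

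For $I=[a,a+\ell]$, let $E_I\coloneqq[a-2\ell,a+3\ell]$. If $E_I$ misses $(s,b)$, then $\kappa_I=0$. At most $12$ cells have $E_I$ meeting $(s,s+\ell)\cup(b-\ell,b)$, and they contribute at most $48\omega_j$. Any remaining cell has $E_I\subseteq[s+\ell,b-\ell]$. For such a cell, with $g'$ the right derivative,
\[
\kappa_I=\sup_{p,u}\int_0^u\bigl(g'(p-v)-g'(p+v)\bigr)\dif v\le2\ell\bigl(g'(a-2\ell)-g'(a+3\ell)\bigr).
\]
If there are such cells, group them by the residue of $a/\ell$ modulo $5$. Each group telescopes, so together they contribute at most
\[
10\ell\bigl(g'(s+\ell)-g'(b-\ell)\bigr)\le10\bigl(g(s+\ell)+g(b-\ell)\bigr)\le20\omega_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We first allow any nonincreasing sample sizes. Put $\eta\coloneqq\eta_{T-1}$. Each of the four averages in $m_I$ is estimated to within $12e_I$, so $|\hat m_I-m_I|\le48e_I$. For a probed cell of level $j$, it follows that
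\begin{equation}
\label{e:bonus}
\omega_jm_I\le\rho_I+96Z\eta
\qquad\text{and}\qquad
\rho_I\le\omega_j\bigl(m_I+48(e_I-\sigma_j)_+\bigr).
\end{equation}
By Lemma~\ref{l:acc} and the first inequality, at each iteration we have $|\tilde g-g|\le\rho_I+144Z\eta$ on every $I\in\mathcal C$.

Suppose the algorithm chooses $(I,p)$, and let $I'\in\mathcal C$ contain a maximizer $p^\star$ of $g$. Then
\[
g(p^\star)\le\tilde g(p^\star)+\rho_{I'}+144Z\eta\le\tilde g(p)+\rho_I+144Z\eta\le g(p)+2\rho_I+288Z\eta.
\]
If $I$ has level $j$, probing its halves takes at most $2n_j$ rounds, all at prices within $2\cdot2^{-j}$ of $p$. By \eqref{e:reflect}, each of these rounds has $\Delta(P_t)\le4\rho_I+\kappa_I+576Z\eta$. A cell is split at most once, so
\[
\sum_{t=1}^T\Delta(P_t)\le n_0+576ZT\eta+\sum_{j<T}2n_j\sum_{I\text{ probed, of level }j}(4\rho_I+\kappa_I).
\]
By \eqref{e:bonus} and Lemmas~\ref{l:conc} and~\ref{l:curv}, the inner sum has expectation at most $(4(6+48)+68)\omega_j=284\omega_j$. Using $\E Z\le2$ and $\omega_0=1$, we get
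\begin{equation}
\label{e:master}
R_T\le600\sum_{j<T}n_j\omega_j+1200\,T\sum_{j<T}\omega_j(\sigma_j-\sigma_{j-1}).
\end{equation}
Since $\omega_j$ is nonincreasing, each $\sigma_j$ with $j\ge0$ has a nonnegative coefficient in the last sum, and may be replaced there by an upper bound.

For the sample sizes in the statement and $j<T$, we have $n_j\le2T^{2/3}(j+1)^{-1/3}$ and $\sigma_j\le(j+1)^{2/3}T^{-1/3}$. As $(j+1)^{2/3}-j^{2/3}\le(j+1)^{-1/3}$, each of the two terms in \eqref{e:master} is at most $1200\Lambda(\phi)T^{2/3}$.
\end{proof}

No fair objective admits a better rate. The full proof of the next result is in Appendix~\ref{s:lower}.

\begin{theorem}
\label{t:lower}
For every fair objective there is $c>0$ such that, for every $T$, every algorithm has $R_T\ge cT^{2/3}$ for some independent $S$ and $B$. The constant depends only on an integer $k\ge1$ for which $\omega(1/(3k))\le1/160$.
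\end{theorem}
\begin{proof}[Proof sketch]
We make low sellers and high buyers rare. The reward then has one peak at low prices and one at high prices, and we balance their heights. Moving mass of order $\e$ between two seller valuations near $0$ decides which peak is higher. This can be detected only at prices near $0$, which are suboptimal by a constant. The learner pays order $\min\{\e^{-2},\e T\}$, and we take $\e$ of order $T^{-1/3}$.
\end{proof}

\begin{remark}
Since $\omega(u)\le\sqrt u$ for every $M_\lambda$ with $\lambda\in[-\infty,0]$, the minimax regret of the whole Rawls-to-Nash family lies between two universal multiples of $T^{2/3}$. Restarting Algorithm~\ref{a:window} on epochs of doubling length removes the need to know $T$, at the cost of a constant factor.
\end{remark}

\section{The half-adversarial case}
\label{s:half}
For $\fgft$, the regret is linear when both valuation sequences are adversarial \cite[Remark~1]{fair}. We show that one i.i.d.\ side is enough for the optimal rate. We take it to be the buyers. The other case follows by the reflection $x\mapsto1-x$.

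We use a chaining tree in the style of \cite{gg,cggg}, with projected gradient steps \cite{zinkevich} at the nodes. Let $J\coloneqq\lceil\log_2T\rceil$ and fix $v_0,v_1,\ldots>0$. Each cell $I$ of level at most $J$ holds a distribution $Q_I$ on $I$. At level $J$, this is the point mass at the left endpoint. A cell of level $j<J$, with halves $I_0$ and $I_1$, holds $Q_I\coloneqq(1-\theta_I)Q_{I_0}+\theta_IQ_{I_1}$, where initially $\theta_I=1/2$. On receiving a function $h$, the tree updates all weights simultaneously: $\theta_I$ becomes the projection on $[0,1]$ of
\[
\theta_I+\zeta_j\Bigl(\int h\dif Q_{I_1}-\int h\dif Q_{I_0}\Bigr),\qquad\zeta_j\coloneqq\frac1{2\sqrt{Tv_j}}.
\]
Let $Q_t$ be the distribution at the root just before $h_t$ is received, and write $\osc_Ih\coloneqq\sup_Ih-\inf_Ih$.

\begin{lemma}
\label{l:tree}
Suppose the tree receives at most $T$ random functions $h_t$, with $\E[(\osc_Ih_t)^2]\le v_j$ for every cell $I$ of level $j$. For every left endpoint $q$ of a cell of level $J$,
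\[
\E\sum_t\Bigl(h_t(q)-\int h_t\dif Q_t\Bigr)\le\frac12\sum_{j<J}\sqrt{Tv_j}.
\]
\end{lemma}
\begin{proof}
Fix a cell $I$ of level $j<J$ and $i\in\{0,1\}$. Let $\theta_t$ be its weight and $d_t$ the difference of integrals in its update, so $|d_t|\le\osc_Ih_t$. The advantage of $Q_{I_i}$ over $Q_I$ at time $t$ is $(i-\theta_t)d_t$. Summing
$(\theta_{t+1}-i)^2\le(\theta_t-i)^2-2\zeta_j(i-\theta_t)d_t+\zeta_j^2d_t^2$ gives
\[
\E\sum_t(i-\theta_t)d_t\le\frac1{8\zeta_j}+\frac{\zeta_jTv_j}2=\frac12\sqrt{Tv_j}.
\]
Add these bounds along the path from the root to the cell of $q$.
\end{proof}

\begin{algorithm}
\textbf{Initialization}: $K\coloneqq\lceil4T^{2/3}\rceil$, $\gamma\coloneqq T^{-1/3}$, and a tree with $v_j\coloneqq3\cdot2^{-j}/\gamma$\;
Post $K$ independent uniform prices in $[0,1]$ and set $\hat A(x)\coloneqq\frac1K\sum_{t\le K}W_t\I\{P_t\le x\}$\;
Choose a nonincreasing $\tilde G\colon[0,1]\to[0,1]$ minimizing $\sup_{x\in[0,1]}|\hat A(x)-\int_0^x\tilde G|$, and extend it by $0$\;
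\For{time $t=K+1,\dots,T$}{
With probability $\gamma$, post a uniform $P_t\in[0,1]$ and set $h_t(p)\coloneqq\gamma^{-1}V_t\,\I\{P_t\le p\}\,\tilde G(2p-P_t)$\;
Otherwise, post $P_t\sim Q_t$ and set $h_t\coloneqq0$\;
Give $h_t$ to the tree\;
}
\caption{Chained Convolution Pricing}
\label{a:chain}
\end{algorithm}

\begin{theorem}
\label{t:half}
Let the reward be $\fgft$. If the buyers' valuations are i.i.d.\ and the sellers' valuations form any sequence fixed in advance, then Algorithm~\ref{a:chain} has $R_T\le11T^{2/3}$.
\end{theorem}
By conditioning, the bound holds for any seller process independent of the buyers and of the algorithm's randomization. This includes the setting of \cite[Theorem~2]{fair}.
\begin{proof}
Rewards lie in $[0,1/2]$, so we may assume $K<T$, and hence $T>64$. Let $s_t$ be the seller's valuation. As in the Convolution Lemma of \cite{fair}, the identity $\fgft(p,s,b)=\int_0^1\I\{s\le p-u\}\I\{p+u\le b\}\dif u$ shows that the expected reward in round $t$ is
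\[
g_t(p)=\int_0^1\I\{s_t\le x\le p\}\,G(2p-x)\dif x.
\]
Define $\tilde g_t$ by the same formula with $\tilde G$. For $t>K$, the conditional expectation of $h_t$ given the past is $\tilde g_t$.

Let $\xi\coloneqq\sup_{x\in[0,1]}|\hat A(x)-\int_0^xG|$. DKW, applied as in Lemma~\ref{l:conc}, gives $\E\xi\le\sqrt{\pi/(2K)}$. By the choice of $\tilde G$, the integral of $\tilde G-G$ on any interval of $[0,\infty)$ is at most $4\xi$ in absolute value. Therefore $|\tilde g_t-g_t|\le4\xi$ on $[0,1]$.

Next, consider the oscillation of $p\mapsto\I\{x\le p\}\tilde G(2p-x)$ on a cell $[a,a+\ell]$. It is at most $1$, it vanishes for $x>a+\ell$, and it equals $\tilde G(2a-x)-\tilde G(2a+2\ell-x)$ for $x\le a$. Its integral over $x\in[0,1]$ is thus at most $2\ell+\ell$, and so is the integral of its square. Hence $\E[(\osc_Ih_t)^2]\le3\ell/\gamma$, and the bound of Lemma~\ref{l:tree} is at most $3\sqrt{T/\gamma}$.

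The first $K$ rounds cost at most $K/2$, and the later uniform prices cost at most $\gamma T/2$ in expectation. Rounding the best price to the grid costs at most $1$, because $\fgft$ is $1$-Lipschitz. Altogether,
\[
R_T\le\frac K2+\frac{\gamma T}2+1+8T\,\E\xi+3\sqrt{T/\gamma}\le10.52\,T^{2/3}+\frac32\le11T^{2/3}.\qedhere
\]
\end{proof}

\begin{remark}
Remark~3 of \cite{fair} asks whether the fully adversarial problem with full feedback is logarithmically harder than the stochastic one. Standard chaining shows that it is not: posting $P_t\sim Q_t$, with $h_t=\fgft(\cdot,S_t,B_t)$ and $v_j=4^{-j}$, gives $R_T\le\sqrt T+1$.
\end{remark}

\section{The case of positive orders}
For $\lambda\in(0,1]$, the mean $M_\lambda$ does not vanish on the axes, and the problem is unlearnable without an assumption on the distributions \cite{efficiency}. For densities bounded by a given $D\ge20$, the same paper proves that every algorithm has worst-case regret at least $T^{2/3}/12800$ when $T\ge32$. We match this rate, as was previously done for $\lambda=1$ in \cite{mor}. The full proof is in Appendix~\ref{s:positive}.

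\begin{theorem}
\label{t:positive}
Let $\lambda\in(0,1]$ and $D\ge1$, and let the reward be $M_\lambda(p-s,b-p)\I\{s\le p\le b\}$. There are an algorithm and a constant $C_{\lambda,D}$ such that $R_T\le C_{\lambda,D}T^{2/3}$ whenever $S$ and $B$ are independent with densities bounded by $D$.
\end{theorem}
\begin{proof}[Proof sketch]
The mean $M_\lambda$ is a multiple of $x+y$ plus a multiple of a fair objective. We estimate the second part on a set of near-optimal prices, using the probes of Section~\ref{s:stoch}. The first part can then be estimated from the feedback at the posted price, so we finish with a minimax-optimal bandit algorithm.
\end{proof}

\section{Two limits on further improvement}
One might hope for $O(T^{2/3})$ regret for every fair objective. This is false. Consider moduli with $\omega_j=O(j^{-\beta})$. Theorem~\ref{t:upper} covers $\beta>2/3$. The next theorem shows that the exponent $2/3$ persists down to $\beta=1/3$ and no further.

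\begin{theorem}
\label{t:rough}
Let $0<\beta\le1/3$. For every fair objective with $\omega_j=O(j^{-\beta})$, Algorithm~\ref{a:window} can be tuned to have regret $O(T^{1-\beta}\ln^{3/2}T)$. For some such objective, every algorithm has worst-case regret $\Omega(T^{1-\beta})$.
\end{theorem}
\begin{proof}
Suppose $\omega_j\le A(j+1)^{-\beta}$ and take $n_j\coloneqq\lceil(T/(j+1))^{2\beta}\rceil$. For $j<T$, we have $n_j\omega_j\le2AT^{1-\beta}/(j+1)$ and $\sigma_j\le\sqrt{\ln(eT)}\,((j+1)/T)^\beta$. Since $(j+1)^\beta-j^\beta\le(j+1)^{\beta-1}$, the upper bound follows from \eqref{e:master}.

For the lower bound, let $a_k\coloneqq(1-2^{-\beta})2^{-\beta k}$ and $w_k\coloneqq2^{-2^k}$, and set
\[
\phi(x,y)\coloneqq\sum_{k\ge0}a_k\min\{x/w_k,\ y/w_k,\ 1\}.
\]
This is a fair objective. Splitting the sum according to whether $2^k<j/2$ gives $\omega_j\le2^{-j/2}+(j/2)^{-\beta}$ for $j\ge1$.

Given $T$, take the least $k\ge1$ with $N\coloneqq\lfloor a_k/(4w_{k-1})\rfloor\ge2\cdot4^T$. Then $2^k=O(T)$, so $a_k=\Omega(T^{-\beta})$. Put $h\coloneqq a_kw_{k-1}/2$, and note that $2Nw_k\le h$ because $w_k=w_{k-1}^2$. In instance $i\in\{0,\dots,N-1\}$, two independent fair coins choose $S$ between $0$ and $2iw_k$, and $B$ between $2(i+1)w_k$ and $h$.

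Let $U_i\coloneqq(2iw_k,2(i+1)w_k)$. At the midpoint of $U_i$, both utilities are at least $w_k$, so each term of $\phi$ of index at least $k$ earns its full weight. Outside $U_i$, these terms earn at most half their weight in expectation. The terms of smaller index earn at most $h/(2w_{k-1})=a_k/4$ in total. Hence $\Delta\ge a_k/4$ outside $U_i$.

Once its internal randomness is fixed, an algorithm can post at most $4^T$ distinct prices over all possible feedback histories. At least half of the intervals $U_i$ contain none of them. The regret averaged over $i$ is therefore at least $a_kT/8$.
\end{proof}

The second limit concerns pure exploration. In \cite{quest}, $\tilde O(\e^{-2})$ rounds are shown to suffice for finding an $\e$-optimal price. For the Nash objective, the logarithmic factor cannot be removed. The full proof is in Appendix~\ref{s:nash}.

\begin{theorem}
\label{t:nash}
Let $\phi(x,y)=\sqrt{xy}$. There are $c,\e_0>0$ such that the following holds for $\e\in(0,\e_0]$. If an algorithm posts $n$ prices, possibly adaptively, and outputs $\hat p$ with $\Pb[\Delta(\hat p)\le\e]\ge3/4$ for all independent $S$ and $B$, then $n\ge c\,\e^{-2}\ln(1/\e)$.
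\end{theorem}
\begin{proof}[Proof sketch]
We start from an instance whose reward is maximal on a whole interval. We then add about $\tau(z-x)^{-1/2}$ to $F(x)$ on the left of a hidden point $z$. The reward at $z$ rises by order $\tau\ln(1/\e)$. On average over $z$, each round carries information of order $\tau^2\ln(1/\e)$. We take $\tau$ of order $\e/\ln(1/\e)$.
\end{proof}

The worst-case error after $n$ rounds is thus $\Omega(\sqrt{\ln(n)/n})$. An explore-then-commit bound that charges a constant for each exploration round is consequently $\Omega(T^{2/3}\ln^{1/3}T)$. Algorithm~\ref{a:window} avoids this because it collects the additional samples near good prices, where they cost little.

\section{Limitations and conclusions}
The minimax regret of fair bilateral trade with independent valuations is $\Theta(T^{2/3})$ for every fair objective with $\Lambda(\phi)<\infty$, and for H\"older means of order in $(0,1]$ under bounded densities. We have not optimized the constants, and the prices explored by Algorithm~\ref{a:window} depend on the objective, unlike those of \cite{quest}.

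Three questions remain open. For moduli $\omega_j\asymp j^{-\beta}$ with $1/3\le\beta\le2/3$, our bounds match only up to logarithmic factors, as do the bounds of Theorem~\ref{t:rough} for smaller $\beta$. We have treated an adversarial side only for $\fgft$. Finally, we have not determined the exact power of the logarithm in the sample complexity of the Nash objective.

\begin{thebibliography}{13}
\bibitem{moss} J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. In \emph{COLT}, 2009.
\bibitem{fair} F. Bachoc, N. Cesa-Bianchi, T. Cesari, and R. Colomboni. Fair online bilateral trade. In \emph{NeurIPS}, 2024. arXiv:2405.13919.
\bibitem{efficiency} F. Bachoc, T. Cesari, and R. Colomboni. From fairness to efficiency in repeated bilateral trade. arXiv:2610.35141, 2026.
\bibitem{quest} F. Bachoc, R. Colomboni, and E. Kaufmann. Repeated bilateral trade: The quest for fairness. arXiv:2606.15369, 2026.
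\bibitem{mor} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 49(1):171--203, 2024.
\bibitem{cggg} N. Cesa-Bianchi, P. Gaillard, C. Gentile, and S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. In \emph{COLT}, 2017.
\bibitem{smooth} S. Di Gregorio, P. D\"utting, F. Fusco, and C. Schwiegelshohn. Profit maximization in bilateral trade against a smooth adversary. arXiv:2605.12664, 2026.
\bibitem{gg} P. Gaillard and S. Gerchinovitz. A chaining algorithm for online nonparametric regression. In \emph{COLT}, 2015.
\bibitem{gw} P. Groeneboom and J. A. Wellner. \emph{Information Bounds and Nonparametric Maximum Likelihood Estimation}. Birkh\"auser, 1992.
\bibitem{ksu} R. Kleinberg, A. Slivkins, and E. Upfal. Bandits and experts in metric spaces. \emph{Journal of the ACM}, 66(4), 2019.
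\bibitem{massart} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability}, 18(3):1269--1283, 1990.
\bibitem{munos} R. Munos. Optimistic optimization of a deterministic function without the knowledge of its smoothness. In \emph{NeurIPS}, 2011.
\bibitem{zinkevich} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{t:lower}}
\label{s:lower}
By continuity, there is an integer $k\ge1$ such that $\delta\coloneqq1/(3k)$ satisfies $\omega(\delta)\le1/160$. Put $d\coloneqq1/(72k)$ and $q\coloneqq d/1152$.

Let $\mu(a)\coloneqq\max_pr(p,0,a)$, which is nondecreasing with $\mu(0)=0$. Concavity gives $\phi(x,y)\ge xy$, so $\mu(1/3)\ge1/36$. Among the increments $\mu(i\delta)-\mu((i-1)\delta)$ with $i\le k$, those with $\mu(i\delta)\ge1/72$ sum to at least $1/72$. Hence there is $a\in[\delta,1/3]$ with
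\[
\mu(a)\ge1/72\qquad\text{and}\qquad\mu(a)-\mu(a-\delta)\ge d.
\]

\textbf{The instances.} For $\theta\in[0,1]$, let $S$ take the values $0,\delta,2/3$ with probabilities $q\theta,\ q(1-\theta),\ 1-q$. Let $B$ take the values $a,1$ with probabilities $1-q',\ q'$. Write $\lo(\theta)$ and $\hi(\theta)$ for the maxima of $g$ on $[0,1/2]$ and on $[1/2,1]$, and set $\theta_0\coloneqq1-d/4$.

If $q'=0$, then $\hi(\theta_0)=0<\lo(\theta_0)$. If $q'=72q$, then posting $5/6$ shows that $\hi(\theta_0)\ge(1-q)q'/36>q\ge\lo(\theta_0)$. By continuity, we can fix $q'\le72q=d/16$ such that $\lo(\theta_0)=\hi(\theta_0)$.

\textbf{Separation of the peaks.} Since $g$ is affine in $\theta$, the function $\lo$ is convex. It is also $q$-Lipschitz, and
\[
\lo(1)-\lo(0)\ge q(1-q')\bigl(\mu(a)-\mu(a-\delta)\bigr)-qq'\ge\tfrac78qd.
\]
Thus $\lo(1-d/2)-\lo(0)\ge\frac38qd$, and by convexity all slopes of $\lo$ on $[1-d/2,1]$ are at least $\frac38qd$. Prices in $[1/2,1]$ lead to a trade only if $B=1$, so $\hi$ is Lipschitz with constant $qq'\le qd/16$.

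Let $\e\coloneqq dT^{-1/3}/4$ and $\theta_\pm\coloneqq\theta_0\pm\e\in[1-d/2,1]$. By the slope bounds, under $\theta_+$ every price above $1/2$ has $\Delta\ge qd\e/4$. Under $\theta_-$, the same holds for every price at most $1/2$.

\textbf{The cost of information.} The law of the feedback depends on $\theta$ only at prices in $[0,\delta)$. At those prices $g\le q\,\omega(\delta)\le q/160$, whereas $\lo(\theta_+)\ge q(1-q')\theta_+\mu(a)\ge q/80$. If $N$ counts the rounds spent in $[0,\delta)$, the regret under $\theta_+$ therefore satisfies $R_T^+\ge q\,\E_+N/160$. This proves the theorem when $\E_+N\ge T^{2/3}$.

Suppose instead that $\E_+N<T^{2/3}$. The Kullback--Leibler divergence between Bernoulli laws of parameters $x$ and $y$ is at most $(x-y)^2/(y(1-y))$. By the chain rule, the divergence between the laws of the two histories is at most $16q\e^2\,\E_+N\le qd^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Let $Y\in[0,1]$ be the fraction of posted prices above $1/2$. Then
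\[
R_T^++R_T^-\ge\frac{qd\e T}4\bigl(\E_+Y+1-\E_-Y\bigr)\ge\frac{qd^2}{32}T^{2/3}.
\]
In both cases the claim holds with $c=qd^2/64$. \qed

\section{Proof of Theorem~\ref{t:positive}}
\label{s:positive}
Implicit constants in this section depend only on $\lambda$ and $D$. Following \cite{efficiency}, write $M_\lambda(x,y)=c\,(x+y)+\phi(x,y)$, where $c\coloneqq2^{-1/\lambda}\le1/2$. The function $\phi$ is continuous and concave, and it vanishes on the axes. It is nondecreasing, because it is symmetric and $\partial_x\phi=c\,((1+(y/x)^\lambda)^{1/\lambda-1}-1)\ge0$. By convexity of $v\mapsto(1+v)^{1/\lambda}$,
\[
\omega(u)\le c\bigl((1+u^\lambda)^{1/\lambda}-1\bigr)\le u^\lambda.
\]
Lemmas~\ref{l:window}--\ref{l:acc} do not use the normalization $\phi(1,1)=1$, so they apply to $\phi$. With $g$ the expected reward for $\phi$, independence shows that the expected reward for $M_\lambda$ is
\[
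\Gamma(p)=g(p)+c\Bigl(G(p)\int_0^pF+F(p)\int_p^1G\Bigr),\qquad p\in[0,1].
\]
Let $\tilde\Gamma$ be the same expression evaluated at a fit.

The function $\Gamma$, extended by zero, is $D$-Lipschitz. Indeed, let $\Psi(x,y)\in[0,1]$ equal $M_\lambda(x,y)$ for $x,y\ge0$, and zero otherwise. It is nondecreasing in both arguments, so for $0\le p\le p+u\le1$,
\[
\Gamma(p+u)-\Gamma(p)\le D\,\E\int_0^1\bigl(\Psi(p+u-s,B-p)-\Psi(p-s,B-p)\bigr)\dif s\le Du.
\]
The reverse inequality is symmetric, and $\Gamma(0)=\Gamma(1)=0$.

\textbf{Parameters.} Let $J$ be the least nonnegative integer with $2^{-J(1+\lambda)}\le T^{-1/3}$, and let $n_j\coloneqq\lceil T^{2/3}2^{-j\lambda}\rceil$. Then $\sigma_j\le T^{-1/3}\sqrt{j+1}\,2^{j\lambda/2}$. Using $2^{J(1+\lambda)}\le4T^{1/3}$ and $2^J\ge T^{1/6}$, we get
\[
\eta_J\le\sum_{j\le J}\omega_j\sigma_j=O(T^{-1/3}),\qquad
2^J\sigma_J\le4\sqrt{J+1}\,2^{-J\lambda/2}=O(T^{-\lambda/13}).
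\]
By Lemma~\ref{l:conc}, the event $\mathcal E\coloneqq\{Z\sigma_J\le2^{-J}\}$, which depends only on the first stage below, fails with probability $O(1/T)$. It suffices to bound the regret on $\mathcal E$.

\textbf{First stage.} Initially $[0,1]$ is active. For $j=0,\dots,J$, probe the active cells of level $j$, compute a fit, and evaluate $\tilde\Gamma$ at their midpoints. Keep the cells whose value is within $201D2^{-j}$ of the largest one. If $j<J$, their halves become active.

A cell of level $j$ has $m_I\le6D2^{-j}$. By Lemma~\ref{l:acc}, and by \eqref{e:int} at the root, on $\mathcal E$ every point of an active cell $I$ of level $j$ satisfies
\[
|\tilde\Gamma-\Gamma|\le(48Z\sigma_j+m_I)+\tfrac12(48Z\sigma_j+m_I+24Z\sigma_0)\le100D2^{-j}.
\]
By induction and the Lipschitz property, a cell containing a maximizer of $\Gamma$ is kept at every level, and the midpoint of each kept cell is $402D2^{-j}$-optimal. All prices posted at level $j$ are therefore $O(2^{-j})$-optimal. There are at most $2^jn_j$ of them, so this stage costs $O(\sum_{j\le J}n_j)=O(T^{2/3})$, whether or not it ends before round $T$.

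\textbf{Second stage.} We now proceed as in the scouting algorithm of \cite{mor}. Let $J'\coloneqq\lceil\log_2T^{1/3}\rceil\ge J$. The arms are the multiples of $2^{-J'}$ in the kept cells of level $J$. There are $K\le2T^{1/3}+1$ arms, and on $\mathcal E$ one of them is $DT^{-1/3}$-optimal. Using the last fit, assign to a pull of arm $p$ in round $t$ the observable reward
\[
\tilde g(p)+c\Bigl(W_t\int_0^p\tilde F+V_t\int_p^1\tilde G\Bigr)\in[0,2].
\]
Given the first stage, this is a stochastic bandit problem. By Lemma~\ref{l:acc} and \eqref{e:int}, the mean of arm $p$ differs from $\Gamma(p)$ by at most
\[
48Z\eta_J+6D2^{-J}\omega_J+12Z\sigma_0=O(ZT^{-1/3}).
\]
The MOSS algorithm \cite{moss} has expected regret at most $49\sqrt{Kn}$ over $n$ rounds of any $K$-armed stochastic bandit with rewards in $[0,1]$. Running it on the halved rewards, the second stage costs $O(\sqrt{KT}+T^{2/3}\,\E Z)=O(T^{2/3})$. \qed

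\section{Proof of Theorem~\ref{t:nash}}
\label{s:nash}
Let $B=1$ and $\psi(p)\coloneqq(1-p)^{-1/2}$. The expected reward is
\begin{equation}
\label{e:nash}
g(p)=\sqrt{1-p}\;\E\sqrt{(p-S)_+}=\frac{\sqrt{1-p}}2\int_0^p\frac{F(x)}{\sqrt{p-x}}\dif x.
\end{equation}

\textbf{A flat instance.} Let $U\coloneqq[2/3,5/6]$, and let $A$ be the upper envelope of the tangents to the convex function $\psi$ at the points of $U$. Then $A\le\psi$ on $[0,1)$, with equality on $U$. The tangent at $2/3$ passes through the origin. Hence, on $[0,1]$,
\[
A(p)=\int(p-y)_+\,\nu(\mathrm{d}y),\qquad\nu\coloneqq\psi'(2/3)\,\delta_0+\psi''(y)\I\{y\in U\}\dif y,
\]
where $\delta_0$ is the point mass at $0$. Give $S$ the density $f(s)\coloneqq c_1\int_{[0,s)}(s-y)^{-1/2}\nu(\mathrm{d}y)$ on $(0,1)$, with $c_1$ the normalizing constant. The atom of $\nu$ ensures that $f\ge c_0$ for some $c_0>0$. Since $\int_y^p\sqrt{(p-s)/(s-y)}\dif s=\frac\pi2(p-y)$, we get $g=\frac\pi2c_1A/\psi$. Every point of $U$ is therefore optimal. Let $F$ be the distribution function of this seller.

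\textbf{Perturbations.} Let $u_0\coloneqq\sqrt\e$ and $\tau\coloneqq24\e/\ln(1/\e)$. All claims below hold for $\e$ smaller than an absolute constant. Let $h$ be the continuous function that equals $u^{-1/2}$ on $[u_0,1/4]$, is affine on $[0,u_0]$ and on $[1/4,1/2]$, and vanishes outside $(0,1/2)$. Then $0\le h(u)\le u^{-1/2}$ for $u>0$, $\int h^2\le\ln(1/\e)$, and $h$ is $u_0^{-3/2}$-Lipschitz.

For $z\in U$, let $F_z(x)\coloneqq F(x)+\tau h(z-x)$. As $\tau u_0^{-3/2}\to0$, this is a distribution function with density at least $c_0/2$ on $(0,1)$. It differs from $F$ only within $[1/6,5/6]$, where its values lie in $[c_0/12,1-c_0/12]$.

Let $g_z$ be the corresponding expected reward. By \eqref{e:nash},
\[
g_z(z)-g(z)\ge\frac\tau{2\sqrt6}\ln\frac1{4u_0}\ge2\e.
\]
If $|p-z|\ge1/100$, then one of the two factors in the next integrand is at most $10$, so
\[
g_z(p)-g(p)\le\frac\tau2\int_0^{\min\{p,z\}}(z-x)^{-1/2}(p-x)^{-1/2}\dif x\le10\tau<\e.
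\]
Since $z$ maximizes $g$, every $\e$-optimal price for $g_z$ lies within $1/100$ of $z$.

\textbf{Information.} Let $\Pb_0$ and $\Pb_z$ be the laws of the history and the output under $F$ and $F_z$. Let $E_z\coloneqq\{|\hat p-z|<1/100\}$. By assumption, $\Pb_z[E_z]\ge3/4$. On the other hand, the average of $\Pb_0[E_z]$ over a uniform $z\in U$ is at most $0.12$. The chain rule and the Bernoulli bound of Appendix~\ref{s:lower} give, for an absolute constant $C$,
\[
\mathrm{KL}(\Pb_0\,\|\,\Pb_z)\le C\tau^2\,\E_0\sum_{t=1}^nh(z-P_t)^2.
\]
The law $\Pb_0$ does not depend on $z$, so the average of the right-hand side over $z\in U$ is at most $6Cn\tau^2\ln(1/\e)$. By the inequalities of Pinsker and Jensen, $0.63\le\sqrt{3Cn\tau^2\ln(1/\e)}$. Substituting the value of $\tau$ gives $n\ge c\,\e^{-2}\ln(1/\e)$. \qed

\end{document}
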